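\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Eb}{\mathcal{E}}
\newcommand{\Fb}{\mathcal{F}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Qb}{\mathcal{Q}}
\newcommand{\scal}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Morita bundle gerbe modules and $K_0$]{Morita bundle gerbe modules and $K_0$:\\ a short proof}
\author{Claude}
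\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pennig's theorem that the $K$-theory of modules over a matrix stable Morita bundle gerbe is $K_0$ of the section algebra of any affiliated bundle of $C^*$-algebras. The hypothesis provides a pairing with values in the gerbe, and the functions represented by this pairing form a module. Its endomorphisms are the sections of the algebra bundle, and every module is a summand of one of its multiples. No descent data have to be constructed, and no modules are transported between gerbes.
\end{abstract}
\maketitle

\section{Introduction}
Donovan and Karoubi \cite{DK} and Rosenberg \cite{Ros} defined twisted $K$-theory by means of bundles of algebras. For torsion twists, Bouwknegt, Carey, Mathai, Murray and Stevenson \cite{BCMMS} recovered the same groups from modules over bundle gerbes. Pennig \cite{Pen} replaced the lines in a bundle gerbe by Morita self-equivalences of a unital $C^*$-algebra $A$. The modules over such a gerbe $\Hb$ on a compact manifold $M$ have a Grothendieck group $K^0_{\Hb}(M)$, which he computed as follows \cite[Theorem~4.9]{Pen}.

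\begin{thmIntro}
If the class of $\Hb$ is matrix stable, then every bundle of $C^*$-algebras $\Ab \to M$ affiliated with $\Hb$ satisfies
\[
	K^0_{\Hb}(M) \ \simeq\ K_0(C(M,\Ab))\ .
\]
\end{thmIntro}

The proof in \cite{Pen}, the only one we know in this generality, first shows that stably equivalent gerbes have equivalent module categories. For each module this requires a descent isomorphism, its cocycle condition, its compatibility with a new action, and a comparison with the reverse construction. The theorem is then proved for one special gerbe, using a second descent for endomorphism bundles, local models for modules and a theorem on orthogonal complements. The treatments of gerbes of lines in \cite{BCMMS} and \cite[Section~2]{Pen2} also pass between gerbes by descent.

We work with the modules of the given gerbe only. Unwinding the hypothesis gives a bundle of Morita equivalences $\Qb$ over an auxiliary space $Z$, and a pairing $[r,q]$ on $\Qb$ with values in $\Hb$. We replace each vector $q$ by the function $\widehat q = [\,\cdot\,,q]$. A single identity, equation~\eqref{eq:key}, shows that the fibers which would have to be glued are now \emph{equal} as sets of functions, and that $\Hb$ acts on them by pointwise multiplication. So there is no cocycle condition to check, and associativity is inherited from $\Hb$. The resulting module $\Gb$ has endomorphism algebra $C(M,\Ab)$, and evaluating its functions gives an explicit coisometry from some $\Gb^N$ onto any other module. This proves the theorem, over any compact Hausdorff space. From \cite{Pen} we use only definitions.

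Several ingredients are borrowed. The passage from $q$ to $\widehat q$ is the idea of the Yoneda embedding. Allowing an auxiliary space $Z$, so that stable equivalences compose by tensor product, is due to Waldorf \cite{Wal}; there and in \cite{NW} it is removed again by descent. For $A = \C$, Karoubi \cite[Theorem~3.5]{Kar} compares twisted bundles with modules over the endomorphisms of a fixed one; see also the Serre--Swan theorem of Schweigert, Tropp and Valentino \cite{STV}. The use of a partition of unity and the final passage to projections follow Swan \cite{Swan}, as they do in \cite{Pen}.

\section{Preliminaries about Hilbert module bundles}
All $C^*$-algebras are unital, Hilbert modules are right modules, and sections are continuous. We use the following standard facts \cite{FL, Lance, RW}.

A Hilbert module $E$ is finitely generated and projective if and only if it has a \emph{frame}, that is, a finite family $(e_i)$ with $v = \sum_i e_i \scal{e_i}{v}$ for all $v \in E$.

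In a $B$-$A$-Morita equivalence $V$ we write $vw^*$ for the $B$-valued inner product, so that $(vw^*)u = v\scal{w}{u}$. The left action identifies $B$ with the adjointable operators on $V$. There are finite families $(w_k)$ and $(r_j)$ in $V$ with
\begin{equation}\label{eq:full}
	\sum_k w_k w_k^* = 1 \quad , \quad \sum_j \scal{r_j}{r_j} = 1\ .
\end{equation}
These equations say precisely that $(w_k)$ is a frame of $V$ and that $(r_j^*)$ is a frame of the conjugate module $V^*$, whose inner product is $\scal{v^*}{w^*} = vw^*$.

For an element $e$ of a Hilbert $B$-module $E$, the operator $L_e \colon V \to E \otimes_B V$, $v \mapsto e \otimes v$, has the adjoint $e' \otimes v \mapsto \scal{e}{e'}v$. A frame $(e_i)$ of $E$ therefore satisfies
\begin{equation}\label{eq:creation}
	\sum_i L_{e_i} L_{e_i}^* = 1\ .
\end{equation}
In particular, every element of $E \otimes_B V$ is then a finite sum of elementary tensors.

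\begin{definition}
A \emph{continuous family} of Hilbert $A$-modules over $X$ is a space over $X$ whose fibers are Hilbert $A$-modules, with continuous addition, action and inner product. It is a \emph{Hilbert $A$-module bundle} if it is locally unitarily isomorphic to products $U \times E$, with $E$ finitely generated and projective. A \emph{bundle map} is a continuous, fiberwise $A$-linear map over $X$.

Let $\Bb \to X$ be a locally trivial bundle of $C^*$-algebras. A \emph{twisted $\Bb$-$A$-Morita bundle} is a continuous family of $\Bb_x$-$A$-Morita equivalences, with continuous left action and left inner product, which has a local section through each of its points.
\end{definition}

The bundles of \cite[Definition~3.9]{Pen} are of this kind, with $\Bb$ trivial. The next lemma is standard. We include the proof to keep the argument self-contained.

\begin{lemma}\label{lem:frames}\leavevmode
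\begin{enumerate}[a)]
\item A continuous family is a Hilbert $A$-module bundle if and only if it locally has sections which form a frame in each fiber.
\item Maps of such bundles have continuous adjoints. Hence isometric bundle maps are topological embeddings. Ranges of projections are bundles.
\item A twisted Morita bundle locally has sections satisfying \eqref{eq:full}. In particular it is a Hilbert $A$-module bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
a) A product has a constant frame. Conversely, given a local frame $(e_i)$, the map $v \mapsto (\scal{e_i}{v})_i$, with inverse $(a_i) \mapsto \sum_i e_i a_i$, identifies the family with the range of the norm continuous projection $t_x = (\scal{e_i(x)}{e_j(x)})_{i,j}$. Let $t$ be its value at a given point. Where $\lVert t_x - t \rVert < 1$, the operator $t_x(t\,t_x t)^{-1/2}$ is a unitary from the range of $t$ onto that of $t_x$, and it is continuous in $x$.

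b) For a local frame $(e_i)$ of the source of $T$ we have $T^*v = \sum_i e_i\scal{Te_i}{v}$. If $T$ is a projection, then $(Te_i)$ is a local frame of its range.

c) Extend solutions of \eqref{eq:full} in one fiber to local sections. The two sums, say $c$ and $d$, are invertible nearby. Take $c^{-1/2}w_k$ and $r_j d^{-1/2}$.
\end{proof}

Let $\Eb$ be a Hilbert $A$-module bundle and $\Nb$ a twisted $A$-$A$-Morita bundle, with local frames $(e_i)$ and $(w_k)$. The $e_i \otimes w_k$ form a frame in each fiber of $\Eb \otimes_A \Nb$, and inner products between any two such frames are continuous. The coordinates in a) thus give the unique bundle topology for which $(e,w) \mapsto e \otimes w$ is continuous. Expanding in these frames shows that continuity of linear maps and of the algebraic operations can be tested on elementary tensors. In particular, $\Eb \otimes_A \Nb$ is a twisted Morita bundle if $\Eb$ is one.

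\section{Morita bundle gerbes}
From now on $M$ is a compact Hausdorff space. A continuous map is \emph{locally split} if it has a section near every point of its target. Surjective fibrations and submersions over manifolds are examples, and the property is preserved by composition and pullback. We first recall the notions of \cite[Section~3]{Pen}.

\begin{definition}
A \emph{Morita bundle gerbe} for $A$ consists of a locally split map $\pi \colon Y \to M$, a twisted $A$-$A$-Morita bundle $\Hb \to Y \times_M Y$, and a continuous associative product which induces isomorphisms of Morita equivalences $\Hb_{y_1y_2} \otimes_A \Hb_{y_2y_3} \to \Hb_{y_1y_3}$.

A \emph{stable equivalence} from $(Y,\Hb)$ to $(Y',\Hb')$ is a twisted $A$-$A$-Morita bundle $\Nb \to Y \times_M Y'$ with an isomorphism of twisted Morita bundles
\[
	\Nb_{(y_1,y_1')}^* \otimes_A \Hb_{y_1y_2} \otimes_A \Nb_{(y_2,y_2')} \ \simeq\ \Hb'_{y_1'y_2'}
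\]
that preserves products. The product on the left is
\begin{equation}\label{eq:conj}
	(u^* \otimes h \otimes v)(u'^* \otimes h' \otimes v') = u^* \otimes h\,(vu'^*)\,h' \otimes v'\ .
\end{equation}
\end{definition}

Since $\Nb \otimes_A \Nb^* \simeq A$ via the inner product, $\Nb^*$ is a stable equivalence in the opposite direction. The \emph{class} of $\Hb$ consists of the gerbes joined to it by a finite chain of stable equivalences. We will not need to know that one step suffices.

\begin{example}
Let $\Ab \to M$ be a locally trivial bundle of $C^*$-algebras with fiber $B = M_n(A)$. Its principal $\Aut(B)$-bundle $P$ consists of the isomorphisms $p \colon B \to \Ab_x$. For $\sigma \in \Aut(B)$ let $B_\sigma$ be the Morita equivalence $B$ with right action $b \cdot c = b\sigma(c)$ and right inner product $\sigma^{-1}(b^*c)$. The fibers $B_{p^{-1}p'}$, with the product $b \otimes c \mapsto b\,(p^{-1}p')(c)$, form a gerbe for $B$ over $P \times_M P$. The $B$-$A$-Morita equivalence $S = A^n$ turns it into a gerbe for $A$,
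\[
	\Hb^{\Ab}_{pp'} = S^* \otimes_B B_{p^{-1}p'} \otimes_B S\ ,
\]
with the product \eqref{eq:conj}.
\end{example}

\begin{definition}
The bundle $\Ab$ is \emph{affiliated} with $\Hb$ if $\Hb$ lies in the class of $\Hb^{\Ab}$. The class of $\Hb$ is \emph{matrix stable} if such a bundle exists for some $n$.
\end{definition}

The following lemma puts this hypothesis in the form in which we use it. Here and below, points of spaces over $M$ that occur in the same formula lie over the same point $x \in M$. We do not distinguish $\Ab$ from its pullbacks.

\begin{lemma}\label{lem:pairing}
If $\Ab$ is affiliated with $(Y,\Hb)$, there are a locally split map $Z \to Y$, $z \mapsto \bar z$, a twisted $\Ab$-$A$-Morita bundle $\Qb \to Z$, and a continuous pairing $[\,\cdot\,,\cdot\,] \colon \Qb_z \times \Qb_{z'} \to \Hb_{\bar z \bar z'}$ such that
\begin{enumerate}[(i)]
\item $r^* \otimes q \mapsto [r,q]$ is an isomorphism $\Qb_z^* \otimes_{\Ab_x} \Qb_{z'} \to \Hb_{\bar z\bar z'}$ of Morita equivalences,
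\item $[r,q]\,[r',q'] = [r,(qr'^*)q']$ whenever $q$ and $r'$ lie in the same fiber of $\Qb$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Hb^{\Ab}$ take $Z = P$ and $\Qb = P \times S$, identifying $B$ with $\Ab_x$ by means of $p$ in the fiber $\Qb_p$. The map $p \colon B_{p^{-1}p'} \to \Ab_x$ turns the two actions of $B$ into multiplication through $p$ and $p'$, and the gerbe product into the product of $\Ab_x$. So $\Hb^{\Ab}_{pp'} = \Qb_p^* \otimes_{\Ab_x} \Ab_x \otimes_{\Ab_x} \Qb_{p'}$. The pairing $[r,q] = r^* \otimes 1 \otimes q$ satisfies (i), and (ii) is \eqref{eq:conj}.

Given such data for $(Y,\Hb)$ and a stable equivalence $\Nb$ to $(Y',\Hb')$, put
\[
	Z' = Z \times_M Y'\ , \quad \Qb'_{(z,y')} = \Qb_z \otimes_A \Nb_{(\bar z,y')}\ , \quad [r \otimes u, q \otimes v] = u^* \otimes [r,q] \otimes v\ .
\]
Then (i) holds by associativity of the tensor product. Property (ii) follows from \eqref{eq:conj} and the formula $(q \otimes v)(r' \otimes u')^* = (q\,(vu'^*))\,r'^*$ for the left inner product.
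\end{proof}

\section{Twisted operator $K$-theory}

\begin{definition}
A \emph{twisted Morita module} for $\Hb$, or \emph{$\Hb$-module}, is a Hilbert $A$-module bundle $\Eb \to Y$ with a continuous action $\Eb_y \times \Hb_{yy'} \to \Eb_{y'}$ which satisfies $(eh)h' = e(hh')$ and induces unitaries $\gamma \colon \Eb_y \otimes_A \Hb_{yy'} \to \Eb_{y'}$. A \emph{morphism} is a bundle map $T$ with $T(eh) = (Te)h$. The unitary isomorphism classes of $\Hb$-modules form a monoid under direct sum, whose Grothendieck group is $K^0_{\Hb}(M)$.
\end{definition}

As in the proof of \cite[Theorem~4.9]{Pen}, the fibers are finitely generated and projective. Their type may vary between components of $Y$. The condition on a morphism reads $T_{y'} = \gamma'(T_y \otimes 1)\gamma^*$. Together with lemma~\ref{lem:frames}\,b), this shows that adjoints of morphisms are morphisms, and that the range of a projection in $\End(\Eb)$ is an $\Hb$-module.

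Fix data as in lemma~\ref{lem:pairing}. For $q \in \Qb_z$ consider the function
\[
	\widehat q \colon r \mapsto [r,q]\ ,
\]
defined on all vectors $r \in \Qb$ lying over $x$. Let $\widehat\Qb_z$ be the set of these functions. They can be added, and multiplied on the right by elements of $A$ or of $\Hb_{\bar z y'}$, pointwise.

\begin{lemma}\label{lem:module}
The set $\Gb_y = \widehat\Qb_z$ depends only on $y = \bar z$. With pointwise multiplication these sets form an $\Hb$-module $\Gb$, and $q \mapsto \widehat q$ is a unitary bundle isomorphism $\tau^*\Qb \to \Gb|_W$ for every local section $\tau \colon W \to Z$ of $Z \to Y$. It is also unitary on each single fiber $\Qb_z$.
\end{lemma}

\begin{proof}
By (ii) we have $\widehat q \cdot [r',q'] = \widehat{aq'}$ with $a = qr'^*$, for $q,r' \in \Qb_z$ and $q' \in \Qb_{z'}$. The elements $[r',q']$ span $\Hb_{\bar z\bar z'}$, and the elements $qr'^*$ span $\Ab_x$. Hence
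\begin{equation}\label{eq:key}
	\operatorname{span}\bigl(\widehat\Qb_z \cdot \Hb_{\bar z\bar z'}\bigr) = \widehat\Qb_{z'}\ .
\end{equation}
The left side involves $z'$ only through $\bar z'$. So $\Gb$ is well defined, and $\Gb_y \cdot \Hb_{yy'}$ spans $\Gb_{y'}$.

Now choose a local section $\zeta \colon U \to Z$ of $Z \to M$ and a frame $w_1, \dots, w_m$ of $\zeta^*\Qb$, and let $s = \bar\zeta \colon U \to Y$. By the gerbe axioms, $\Fb_y = (\Hb_{s(x)y})^m$ defines an $\Hb$-module over $\pi^{-1}(U)$. Evaluation at the $w_k(x)$ is a map $\Gb \to \Fb$ over $\pi^{-1}(U)$ which commutes with multiplication by $\Hb$. By (i), for all $z$ over $U$ and $q,q' \in \Qb_z$,
\[
	\sum_k \scal{\widehat q(w_k)}{\widehat{q'}(w_k)} = \sum_k \scal{q}{(w_kw_k^*)q'} = \scal{q}{q'}\ .
\]
Thus $\Qb_z \to \Gb_{\bar z} \to \Fb_{\bar z}$ is isometric. The first arrow is onto, so it is bijective and the second is injective. Over $W \cap \pi^{-1}(U)$ the composition
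\[
	\tau^*\Qb \longrightarrow \Gb \longrightarrow \Fb
\]
is an isometric bundle map, hence a topological embedding. So $\Gb$ receives the same inner product and topology from $\tau^*\Qb$ as from $\Fb$. The first description does not involve $(\zeta,w_k)$ and the second does not involve $\tau$, so they agree on all overlaps. The first shows that $\Gb$ is a Hilbert $A$-module bundle. The second shows that the action is continuous and associative, and that $\Gb_y \otimes_A \Hb_{yy'} \to \Gb_{y'}$ is isometric. This map is onto by \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:end}
There is a $*$-isomorphism $C(M,\Ab) \simeq \End(\Gb)$.
\end{lemma}

\begin{proof}
Let $a \in \Ab_x$ act on $g \in \Gb_y$ by $(ag)(r) = g(a^*r)$. This commutes with pointwise multiplication by $\Hb$. By (i) we have $a\widehat q = \widehat{aq}$, so the action is continuous and identifies $\Ab_x$ with the $C^*$-algebra of adjointable operators on $\Gb_y$. We get an injective $*$-homomorphism $C(M,\Ab) \to \End(\Gb)$.

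Conversely, an endomorphism $T$ acts on $\Gb_y$ as some $a(y) \in \Ab_x$. The map $a$ is continuous, since $a = \sum_k (Tw_k)w_k^*$ for a local frame $(w_k)$ of $\tau^*\Qb \simeq \Gb|_W$. For $g \in \Gb_y$ and $h \in \Hb_{yy'}$ we have
\[
	a(y')(gh) = T(gh) = (Tg)h = a(y)(gh)\ .
\]
The products $gh$ span $\Gb_{y'}$, so $a(y') = a(y)$. As $\pi$ is locally split, $a$ comes from a continuous section over $M$.
\end{proof}

\begin{lemma}\label{lem:generator}
For every $\Hb$-module $\Eb$ there are an integer $N$ and a morphism $T \colon \Gb^N \to \Eb$ with $TT^* = 1$.
\end{lemma}

\begin{proof}
Near a given point of $M$ choose a section $\zeta \colon U \to Z$ and put $s = \bar\zeta$. Shrinking $U$, choose a frame $(e_i)$ of $s^*\Eb$ and sections $r_j$ of $\zeta^*\Qb$ with $\sum_j \scal{r_j}{r_j} = 1$. Over $\pi^{-1}(U)$ define
\[
	T_{ij} \colon \Gb_y \to \Eb_y \quad ; \quad g \mapsto e_i(x) \cdot g(r_j(x))\ .
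\]
These maps are continuous because $T_{ij}\widehat q = e_i \cdot [r_j,q]$, and they are morphisms by associativity. For $z$ over $y$ we have unitaries
\[
	\Gb_y \simeq \Qb_z \quad , \quad \Eb_y \simeq \Eb_{s(x)} \otimes_A \Hb_{s(x)y} \simeq \Eb_{s(x)} \otimes_A \bigl(\Qb_{\zeta(x)}^* \otimes_{\Ab_x} \Qb_z\bigr)\ ,
\]
under which $T_{ij} = L_{e_i}L_{r_j^*}$. Two applications of \eqref{eq:creation} give $\sum_{i,j} T_{ij}T_{ij}^* = 1$.

Cover $M$ by finitely many such sets $U_\alpha$, and choose real continuous functions $\rho_\alpha$ with support in $U_\alpha$ and $\sum_\alpha \rho_\alpha^2 = 1$. Let $T$ be the row formed by all $(\rho_\alpha \circ \pi)\,T^\alpha_{ij}$, extended by zero.
\end{proof}

\begin{theorem}
Let $A$ be a unital $C^*$-algebra, $\Hb$ a Morita bundle gerbe for $A$ over a compact Hausdorff space $M$, and $\Ab$ a bundle affiliated with $\Hb$. Sending a projection $t \in M_N(C(M,\Ab))$ to $t\,\Gb^N$ induces an isomorphism
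\[
	K_0(C(M,\Ab)) \ \simeq\ K^0_{\Hb}(M)\ .
\]
\end{theorem}

\begin{proof}
By lemma~\ref{lem:end}, morphisms $\Gb^N \to \Gb^{N'}$ are matrices over $C(M,\Ab)$. A unitary morphism $t\,\Gb^N \to t'\Gb^{N'}$ is therefore the same as a matrix $v$ with $v^*v = t$ and $vv^* = t'$. So $t \mapsto t\,\Gb^N$ is a well-defined injection from Murray--von Neumann classes of projections to isomorphism classes of $\Hb$-modules, and it preserves direct sums. It is onto, since the morphism $T$ of lemma~\ref{lem:generator} restricts to a unitary $(T^*T)\,\Gb^N \to \Eb$. The two monoids are isomorphic, and hence so are their Grothendieck groups.
\end{proof}

\begin{remark}
If modules are classified up to invertible morphisms instead of unitary ones, the same proof leads to algebraic equivalence of projections. In a $C^*$-algebra this coincides with Murray--von Neumann equivalence \cite[Section~4.6]{Bla}, so the theorem holds for either convention.
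\end{remark}

\end{document}
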